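\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{citThm}{Theorem}
\renewcommand{\thecitThm}{\Alph{citThm}}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Klein--Gordon equations with non-integrable damping]
{Soliton resolution for Klein--Gordon equations\\ with non-integrable damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
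We consider radial solutions of the focusing equation
\[ u_{tt}-\triangle u+u+b(t)u_t=|u|^{p-1}u \]
in dimension $n\geq3$, where $1<p<(n+2)/(n-2)$ and $b(t)$ decreases to zero.
We prove that, if $b\notin L^1$, every global solution converges in the energy
space to a stationary solution, at the rate of the linear equation. The
condition $b\notin L^1$ is necessary. Convergence was known for
$b(t)=2(1+t)^{-\kappa}$ with $\kappa<1/2$. The proof applies to general
nonlinearities with non-degenerate stationary solutions, and it also gives a
one-pass theorem for the excited states of the undamped equation.
\end{abstract}

\maketitle

This paper deals with the large-time behavior of radial solutions to
\begin{equation}\label{eq:KG}
\begin{cases}
u_{tt}-\triangle u+u+b(t)u_t=f(u), & t\geq0,\ x\in\R^n,\ n\geq2,\\
u(0,x)=u_0(x),\\
u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
with data of arbitrary size in $H^1\times L^2$ and with $b(t)\to0$. The model
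nonlinearity is $f(u)=|u|^{p-1}u$. In general we take $f\in\mathcal C^1(\R)$,
put $F(u)=\int_0^uf$, and assume that
\begin{equation}\label{eq:f}
\begin{gathered}
f(0)=f'(0)=0,\qquad uf(u)\geq(2+\alpha)F(u),\\
|f'(u)-f'(v)|\lesssim|u-v|^\beta(1+|u|+|v|)^{p-1-\beta},
\end{gathered}
\end{equation}
where $\alpha>0$, $p>1$, $(n-2)p<n+2$ and $0<\beta\leq\min\{1,p-1\}$. We want
to find out how weak the damping may be if every global solution is to converge
to a stationary one. Section~\ref{sec:classic} recalls what is known for
constant $b$ and describes the obstacle which appears when $b(t)\to0$. The
results are stated in Section~\ref{sec:main}.

\section{The classical Klein--Gordon equation}\label{sec:classic}

By a \emph{stationary solution} we mean a radial $Q\in H^1$ with
$-\triangle Q+Q=f(Q)$. Such a function is bounded, and $Q$ and $\nabla Q$ decay
exponentially. For the model nonlinearity there is a positive one, the ground
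state, and there are infinitely many sign-changing ones, the excited states
(see \cite{St,BL}).

For $b\equiv0$ the soliton resolution conjecture predicts that a global radial
solution splits into a stationary solution and radiation. Duyckaerts, Kenig and
Merle \cite{DKM} proved the corresponding statement for the energy-critical wave
equation in $\R^3$ by showing that non-stationary solutions send energy outside
a light cone. Klein--Gordon waves travel at speed less than one, so this
mechanism is not available. For the cubic equation in $\R^3$, Nakanishi and
Schlag \cite{NS} described the dynamics up to energies slightly above that of the
ground state. Their main tool is a \emph{one-pass theorem}: a solution which
leaves a neighborhood of the ground states cannot come back. Its proof uses the
variational characterization of the ground state.

For a constant $b>0$, Feireisl \cite{Fei} obtained a resolution along sequences
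of times, and Burq, Raugel and Schlag \cite{BRS1} proved that a global radial
solution converges to a stationary one. The one-dimensional problem without
symmetry is solved in \cite{CMY}.

As a step towards the undamped equation, Burq, Raugel and Schlag \cite{BRS2}
considered $b(t)\to0$. They singled out $b\notin L^1$ as the minimal assumption
and proved, under it, convergence along some sequence of times. For the full
limit they needed $b$ to decay more slowly than $t^{-1/3}$ or $t^{-1/2}$, see
Section~\ref{sec:special}. The obstacle is the following. An excursion away from
the stationary solutions at time $t$ may dissipate an energy of order $b(t)$
only, so the energy identity does not exclude infinitely many excursions.

D'Abbicco, Lucente and Reissig \cite{DLR} treated
semi-linear wave equations with effective damping. They make up for the lack of
translation invariance by restarting the problem at an arbitrary time $s$ and
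proving estimates whose constants do not depend on $s$. They combine these with
an exponential weight which flattens as time grows, and they recover the linear
decay rate without loss. In our problem the mass places all frequencies in the
hyperbolic zone of \cite{Wi,DLR}, where the damping acts through $\int_s^tb$.
If $b$ is barely non-integrable, the resulting decay is too slow for Duhamel's
principle. We prove estimates with parameter $s$ directly for the
nonlinear equation. The main one is a one-pass theorem for arbitrary
non-degenerate stationary solutions. It rests on a new rigidity statement: a
solution which leaves a stationary solution exponentially fast must radiate.

\section{Main Results}\label{sec:main}

We begin with the class of damping terms. It is the minimal one of \cite{BRS2}.

\begin{Hyp}\label{Hyp:b}
The coefficient $b\in\mathcal C^1([0,\infty))$ has the following properties:
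\begin{enumerate}[(i)]
\item $b$ is positive and non-increasing,
\item $b(t)\to0$ as $t\to\infty$,
\item\label{it:L1} $b\notin L^1([0,\infty))$.
\end{enumerate}
\end{Hyp}

\begin{Not}
We put $\lambda(t)=\exp\bigl(\frac12\int_0^tb(\tau)\,d\tau\bigr)$ and $r=|x|$.
The space of radial pairs in $H^1\times L^2$ is denoted by $\cH$. We write
$\vec u=(u,u_t)$, $\vec Q=(Q,0)$ and
\[ \|\vec u\|_R^2=\int_{|x|>R}\bigl(u^2+|\nabla u|^2+u_t^2\bigr)dx,
\qquad \|\vec u\|=\|\vec u\|_0. \]
The static and the total energy are
\[ J(u)=\frac12\|u\|_{H^1}^2-\int_{\R^n}F(u)\,dx,\qquad
E(t)=\frac12\|u_t(t)\|_{L^2}^2+J(u(t)). \]
\end{Not}

\begin{Def}\label{Def:sol}
A \emph{solution} on an interval $I$ is a radial function
$u\in\mathcal C(I,H^1)\cap\mathcal C^1(I,L^2)$ which satisfies the equation in
\eqref{eq:KG} in the sense of distributions, together with the energy identity
$E'=-b\|u_t\|_{L^2}^2$.
\end{Def}

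The usual local theory produces solutions of this kind, see
\cite[Section~2]{BRS2} for $n\leq6$. Our proofs use only
Definition~\ref{Def:sol}.

\begin{Hyp}\label{Hyp:nd}
Every stationary solution $Q$ is \emph{non-degenerate}, that is, the operator
$L_Q=-\triangle+1-f'(Q)$ has no non-zero radial $H^1$ function in its kernel.
\end{Hyp}

The solution $Q=0$ is always non-degenerate. For the model nonlinearity,
Hypothesis~\ref{Hyp:nd} follows from the second part of the next result, which
is due to Kwong \cite{Kw} for $k=0$ and to Tang \cite{Ta} for $k\geq1$.

\begin{citThm}\label{Thm:Tang}
Let $n\geq3$ and $f(u)=|u|^{p-1}u$ with $1<p<(n+2)/(n-2)$. For each $k\geq0$
there is exactly one stationary solution $Q$ with $Q(0)>0$ and $k$ zeros in
$r>0$. The radial solution of $L_Qv=0$ with $v(0)=1$, $v'(0)=0$ satisfies
$|v(r)|\to\infty$ as $r\to\infty$.
\end{citThm}

We can now state our main result.

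\begin{Thm}\label{Thm:main}
Let $n\geq2$, and assume \eqref{eq:f} and Hypotheses~\ref{Hyp:b}
and~\ref{Hyp:nd}. For every solution $u$ on $[0,\infty)$ there exist a
stationary solution $Q$ and a constant $C>0$ such that
\begin{equation}\label{eq:decay}
\|\vec u(t)-\vec Q\|\leq\frac{C}{\lambda(t)},\qquad t\geq0.
\end{equation}
In particular, Hypothesis~\ref{Hyp:b} alone gives this conclusion for
$f(u)=|u|^{p-1}u$, for all $n\geq3$ and all $1<p<(n+2)/(n-2)$.
\end{Thm}

We do not assume that $\vec u(t)$ is bounded. Excursions are ruled out by our
second result, in which the initial time is a parameter and $b\equiv0$ is
allowed.

\begin{Thm}\label{Thm:onepass}
Let $n\geq2$ and assume \eqref{eq:f}. Let $Q,Q'$ be non-degenerate stationary
solutions, possibly equal, and let $\delta>0$. Then there exists $\ee>0$ with the
following property. If $b\geq0$ is continuous and non-increasing on an interval
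$[s,t]$, and $u$ is a solution on $[s,t]$ such that
\[ b(s)+\int_s^tb(\tau)\,d\tau+\|\vec u(s)-\vec Q\|+\|\vec u(t)-\vec Q'\|\leq\ee, \]
then $\|\vec u(\tau)-\vec Q\|<\delta$ for all $\tau\in[s,t]$. The number $\ee$
does not depend on $s$, $t$ or $b$.
\end{Thm}

\subsection{Examples}

\begin{Example}\label{Ex:power}
Let $b(t)=\mu(1+t)^{-\kappa}$ with $\mu>0$ and $\kappa\in(0,1]$. Then
\eqref{eq:decay} reads
\[ \|\vec u(t)-\vec Q\|\lesssim
\begin{cases}
\exp\bigl(-\frac{\mu}{2(1-\kappa)}(1+t)^{1-\kappa}\bigr) & \text{if $\kappa<1$,}\\
(1+t)^{-\mu/2} & \text{if $\kappa=1$.}
\end{cases} \]
For $\kappa<1$ the damping is effective in the sense of \cite{Wi,DLR}. In the
scale-invariant case $\kappa=1$ no lower bound on $\mu$ is needed.
\end{Example}

\begin{Example}
The coefficient $b(t)=\mu/((e+t)\log(e+t))$ is non-effective, since
$tb(t)\to0$. It satisfies Hypothesis~\ref{Hyp:b}, and the rate is
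$(\log(e+t))^{-\mu/2}$. Further iterated logarithms may be added to the
denominator.
\end{Example}

\subsection{A special class of slowly decaying damping}\label{sec:special}

The closest earlier result is the following one
\cite[Theorems~1.1--1.3]{BRS2}.

\begin{citThm}\label{Thm:BRS}
Let $2\leq n\leq6$, let $f$ be odd and satisfy \eqref{eq:f}, and let $u$ be a
global radial solution given by the local theory.
\begin{enumerate}[(a)]
\item Let $b(t)=2(1+t)^{-\kappa}$. Assume that $0\leq\kappa<1/3$, or that
$0\leq\kappa<1/2$ and the stationary solutions are isolated. Then
$\|\vec u(t)-\vec Q\|\leq c_0\exp(-c_1(1+t)^{1-\kappa})$ for a stationary
solution $Q$ and some $c_0,c_1>0$.
\item Under Hypothesis~\ref{Hyp:b}, $\vec u(t_k)\to\vec Q$ for a stationary
solution $Q$ and some sequence $t_k\to\infty$.
\end{enumerate}
\end{citThm}

For the model nonlinearity in dimension $n\geq3$, Theorem~\ref{Thm:main} goes
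further in three respects:
\begin{itemize}
\item the sequence of times in (b) is replaced by the full limit, which covers
$1/2\leq\kappa\leq1$ and all weaker non-integrable damping terms;
\item the rate is exactly the linear one;
\item there is no upper bound on $n$.
\end{itemize}
For other nonlinearities we need Hypothesis~\ref{Hyp:nd}, which is not assumed in
Theorem~\ref{Thm:BRS}.

\subsection{Optimality}

Condition \eqref{it:L1} cannot be dropped. In a small ball around the origin of
$\cH$ we have $E\approx\|\vec u\|^2$, and $0$ is the only stationary solution. A
solution with small non-zero data stays in this ball, is therefore global, and
satisfies $E'\geq-CbE$. If $b\in L^1$, its energy is bounded away from zero, so it
does not converge to a stationary solution. Under Hypothesis~\ref{Hyp:b} the same
solutions show that the rate \eqref{eq:decay} is attained, see
Remark~\ref{Rem:sharp}.

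\section{Estimates uniform in the initial time}\label{sec:uniform}

We use two facts on radial functions \cite{St}. The embedding of radial $H^1$
functions into $L^q$ is compact if $q>2$ and $(n-2)q<2n$. Moreover,
\begin{equation}\label{eq:radial}
|u(x)|\lesssim|x|^{-d}\|\vec u\|_R\quad\text{for $|x|\geq R$},
\qquad d=\frac{n-1}2.
\end{equation}
We also note that \eqref{eq:f} implies $|f(u)|\lesssim|u|^{1+\beta}+|u|^p$.

\subsection{A priori bounds}

The first estimate below comes from the classical concavity argument, as in
\cite{Caz,BRS2}.

\begin{Lem}\label{Lem:apriori}
Let $u$ be a solution on $I=[s,t]$ or on $I=[s,\infty)$, with
$0\leq b\leq\alpha/2$. Assume that $\|\vec u\|\leq M$ at the finite endpoints of
$I$. Then
\begin{equation}\label{eq:average}
\int_{I'}\|\vec u(\tau)\|^2d\tau\leq C(M)
\end{equation}
for every interval $I'\subset I$ of length at most $1$. If $|I|\geq1$, then
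\begin{equation}\label{eq:exterior}
\sup_{\tau\in I}\|\vec u(\tau)\|_R\leq C(M,R)\qquad\text{for every $R>0$.}
\end{equation}
If $I=[s,\infty)$, then $E\geq0$.
\end{Lem}

\begin{proof}
The function $y=\|u\|_{L^2}^2$ is of class $\mathcal C^2$, and \eqref{eq:f} gives
\begin{align}
y''&=2\|u_t\|_{L^2}^2-2\|u\|_{H^1}^2+2\int uf(u)\,dx-by'\nonumber\\
&\geq\Bigl(4+\frac\alpha2\Bigr)\|u_t\|_{L^2}^2+\frac\alpha2\|u\|_{H^1}^2
-2(2+\alpha)E.\label{eq:virial}
\end{align}
Since $E\leq C(M)$, there is $y_0=y_0(M)$ such that $y>y_0$ implies $y''>0$ and
$yy''\geq(1+\alpha/8)(y')^2$. Thus $y$ has no interior maximum above $y_0$. If
$I$ is a half-line and $y>y_0$, $y'>0$ at some time, these inequalities persist.
Then $y^{-\alpha/8}$ is positive, concave and strictly decreasing on a half-line,
which is impossible. In both cases we obtain $y\leq\max\{y_0,M^2\}$.

Given $\tau\in I$, each of the sets $[\tau,\tau+1]\cap I$ and
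$[\tau-1,\tau]\cap I$ contains a point where $|y'|\leq C(M)$. This is either an
endpoint of $I$ or a point given by the mean value theorem. As $y''\geq-C(M)$,
it follows that $|y'(\tau)|\leq C(M)$. Integration of \eqref{eq:virial} now gives
\eqref{eq:average}. If $E$ became negative on $[s,\infty)$, then $y''$ would
eventually have a positive lower bound, and $y$ would be unbounded.

Finally, let $|I'|=1$. By \eqref{eq:average}, $r^du$ is bounded in
$H^1(I'\times(R/2,\infty))$ as a function of $(t,r)$, and hence in $L^{2p}$. So
$f(u)$ is bounded in $L^2(I'\times\{|x|>R/2\})$. Let $\chi(r)$ vanish for
$r\leq R/2$ and equal $1$ for $r\geq R$. Then $\chi u$ solves the linear damped
equation with a source bounded in $L^2(I'\times\R^n)$, and its energy norm is
bounded at some time in $I'$. The linear energy inequality on $I'$ gives
\eqref{eq:exterior}.
\end{proof}

\subsection{Estimates near a stationary solution}

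Let $Q$ be non-degenerate. The essential spectrum of $L_Q$ on radial functions is
$[1,\infty)$, so the spectral projection $\Pi$ onto its negative spectrum has
finite rank. We fix $\nu>0$ such that $L_Q\leq-4\nu^2$ on the range of $\Pi$. For
a solution $u$ we put
\[ v=u-Q,\qquad A=\|\Pi v\|_{L^2}^2,\qquad\cE=E-J(Q). \]

\begin{Lem}\label{Lem:local}
There exist $\delta_0,C>0$, depending only on $f$ and $Q$, such that at all times
when $\|\vec v\|\leq\delta_0$ and $0\leq b\leq\delta_0$ we have
\begin{equation}\label{eq:local}
\|\vec v\|^2\leq C(A+|\cE|),\qquad|A'|\leq C(A+|\cE|),\qquad
A''\geq4\nu^2A-|\cE|.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:f} and the Sobolev embedding,
\begin{gather}
v_{tt}+L_Qv+bv_t=N,\qquad\|N\|_{H^{-1}}\lesssim\|\vec v\|^{1+\beta},
\label{eq:v}\\
\cE=\tfrac12\|v_t\|_{L^2}^2+\tfrac12\langle L_Qv,v\rangle
+O(\|\vec v\|^{2+\beta}).\label{eq:cE}
\end{gather}
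Non-degeneracy gives $\langle L_Qv,v\rangle\geq c\|v\|_{H^1}^2-CA$. This proves
the first inequality. The second follows, because $|A'|\leq\|\vec v\|^2$. From
\eqref{eq:v} we get
\[ A''\geq2\langle\Pi v,-L_Qv+N-bv_t\rangle
\geq8\nu^2A-C(\delta_0^\beta+\delta_0)\|\vec v\|^2, \]
which gives the third inequality if $\delta_0$ is small.
\end{proof}

\subsection{Solutions without radiation}

Away from the origin we work with $w=r^du$ and write
$\Box=\partial_t^2-\partial_r^2$. The equation becomes
\begin{equation}\label{eq:w}
\Box w+w+bw_t=g(r,w),\qquad g(r,w)=-\frac{d(d-1)}{r^2}\,w+r^df(r^{-d}w),
\end{equation}
and $\|\vec u\|_R^2\approx\int_R^\infty(w^2+w_r^2+w_t^2)\,dr$ for $R\geq1$.
Suppose that $\|\vec u(t)\|_1$ is bounded in time. Then $w$ is bounded for
$r\geq1$. With $G(r,w)=\int_0^wg(r,z)\,dz$ and $\theta=\min\{1,d\beta\}$ we have
\begin{equation}\label{eq:g}
|g|\lesssim(r^{-2}+|w|^\beta)|w|,\qquad
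|gw|+|G|+r|\partial_rG|\lesssim r^{-\theta}w^2,
\end{equation}
where $\partial_rG$ is taken at fixed $w$. Since $w$ is bounded with values in
$H^1(1,\infty)$ and Lipschitz with values in $L^2(1,\infty)$, it is uniformly
H\"older continuous of order $1/2$ in $(t,r)$. Consequently,
\begin{equation}\label{eq:point}
|w(t,r)|^6\lesssim\int_t^{t+1}\!\!\int_r^{r+1}w^2,\qquad r\geq1.
\end{equation}

The rigidity statement mentioned in Section~\ref{sec:classic} is the following.
Its proof is postponed to Section~\ref{sec:rigid}.

\begin{Thm}\label{Thm:rigid}
Let $Q$ be a stationary solution and $\nu>0$. Let $U$ be a continuous radial
function on $\R\times(\R^n\setminus\{0\})$ which solves
$U_{tt}-\triangle U+U=f(U)$ there in the sense of distributions. Assume that, for
almost every $t$,
\begin{align}
\|\vec U(t)\|_R&\leq C_R&&\text{for all $R>0$,}\label{eq:Ua}\\
\|\vec U(t)-\vec Q\|_R&\leq Ce^{\nu(t-R/2)}
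&&\text{if $R\geq1$, or if $R>0$ and $t\leq0$.}\label{eq:Ub}
\end{align}
Assume also that, for all $a>0$ and $N>0$,
\begin{equation}\label{eq:Uc}
m_a(T):=\frac1T\int_0^T\|\vec U(t)\|_{aT}^2\,dt=O(T^{-N})
\qquad\text{as $T\to\infty$.}
\end{equation}
Then $U\equiv Q$.
\end{Thm}

\section{Proof of Theorem~\ref{Thm:main}}\label{sec:proofmain}

In this section we take Theorem~\ref{Thm:onepass} for granted. Since $b(t)\to0$,
Lemma~\ref{Lem:apriori} applies on some half-line. Therefore $E\geq0$ and
\begin{equation}\label{eq:dissip}
\int_0^\infty b(t)\|u_t(t)\|_{L^2}^2\,dt<\infty.
\end{equation}

\subsection{Times of small kinetic energy}

We put $D(t)=\int_t^{t+1}\|u_t\|_{L^2}^2\,d\tau$. The next lemma is a version of
Theorem~\ref{Thm:BRS}(b).

\begin{Lem}\label{Lem:compact}
If $j_k\to\infty$ and $D(j_k)\to0$, then, along a subsequence, there are
$t_k\in[j_k,j_k+1]$ and a stationary solution $Q$ such that
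$\vec u(t_k)\to\vec Q$ in $\cH$.
\end{Lem}

\begin{proof}
Let $I_k=[j_k,j_k+1]$. By \eqref{eq:average} there are $s_k\in I_k$ such that
$u(s_k)$ is bounded in $H^1$. Moreover, $\|u(t)-u(s_k)\|_{L^2}\to0$ uniformly for
$t\in I_k$. From $|F(u)|\leq u^2/4+C|u|^{p+1}$ and $J(u)\leq E(0)$ we get
\[ \|u(t)\|_{H^1}^2\leq C_1+C_1\|u(t)-u(s_k)\|_{L^{p+1}}^{p+1},
\qquad t\in I_k. \]
As long as $\|u(t)\|_{H^1}^2\leq C_1+1$, the last term tends to zero by
interpolation, since $p$ is subcritical. By continuity in $t$, the bound
$\|u(t)\|_{H^1}^2\leq C_1+1$ holds on all of $I_k$ for large $k$.

Along a subsequence, $u(s_k)\rightharpoonup Q$ in $H^1$. Then $u(j_k+\sigma)\to Q$
weakly in $H^1$ and strongly in $L^{2+\beta}\cap L^{p+1}$, uniformly for
$\sigma\in[0,1]$. Passing to the limit in the equation, we see that $Q$ is
stationary. Let $\zeta\in\mathcal C_c^\infty(0,1)$ be non-negative with integral
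$1$. Testing the equation with $\zeta(t-j_k)u$ and using $D(j_k)\to0$ we obtain
\[ \int_0^1\zeta(\sigma)\|u(j_k+\sigma)\|_{H^1}^2\,d\sigma
\to\int Qf(Q)\,dx=\|Q\|_{H^1}^2. \]
Hence $\int_0^1\zeta(\sigma)\|\vec u(j_k+\sigma)-\vec Q\|^2d\sigma\to0$, and the
lemma follows.
\end{proof}

\subsection{Convergence}

Let $\tau_k\to\infty$ be arbitrary and fix $h>0$. For large $k$, let $I_k^-$ and
$I_k^+$ be the intervals ending and starting at $\tau_k$ on which $b$ has integral
$h$. They exist and move to infinity because $b\notin L^1$. We sum over the
integers $j$ with $[j,j+1]\subset I_k^\pm$. Hypothesis~\ref{Hyp:b} and
\eqref{eq:dissip} give
\[ \sum_jb(j+1)\to h,\qquad
\sum_jb(j+1)D(j)\leq\int_{I_k^\pm}b\|u_t\|_{L^2}^2\,dt\to0. \]
So $\min_jD(j)\to0$ on both sides of $\tau_k$. By a diagonal argument this remains
true when $h$ is replaced by a suitable sequence $h_k\to0$. Along a subsequence,
Lemma~\ref{Lem:compact} provides times $s_k\leq\tau_k\leq t_k$ and stationary
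solutions $Q,Q'$ such that
\[ b(s_k)+\int_{s_k}^{t_k}b\,d\tau\to0,\qquad\vec u(s_k)\to\vec Q,
\qquad\vec u(t_k)\to\vec Q'. \]
By Theorem~\ref{Thm:onepass}, $\vec u(\tau_k)\to\vec Q$.

Thus the orbit is precompact in $\cH$, and its $\omega$-limit set is connected and
consists of stationary solutions. These are isolated, by Hypothesis~\ref{Hyp:nd}
and the inverse function theorem. Therefore $\vec u(t)\to\vec Q$ for a single $Q$.

\subsection{Decay estimates for the semi-linear problem}

We use the notation of Lemma~\ref{Lem:local}. Now $\cE$ decreases to zero. We
claim that, for $s_0$ large,
\begin{equation}\label{eq:twopar}
\|\vec v(t)\|\leq C\,\frac{\lambda(s)}{\lambda(t)}\,\|\vec v(s)\|,
\qquad t\geq s\geq s_0,
\end{equation}
with $C$ independent of $s$. This implies \eqref{eq:decay}. We put
\[ \Lambda(t)=\frac{\lambda(t)^2}{\lambda(s)^2},\qquad
\cN(t)=\|\vec v(s)\|^2+\sup_{[s,t]}\Lambda\cE. \]
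Since $A$ is bounded, \eqref{eq:local} and the maximum principle give
\[ A(t)\leq A(s)e^{-2\nu(t-s)}
+\frac1{4\nu}\int_s^\infty e^{-2\nu|t-\tau|}\cE(\tau)\,d\tau. \]
We may assume $b(s_0)\leq\nu$. Then $\Lambda(t)\leq e^{\nu(t-\tau)}\Lambda(\tau)$
for $s\leq\tau\leq t$, while $\cE(\tau)\leq\cE(t)$ for $\tau\geq t$. Hence
$\Lambda A\lesssim\cN$, and so $\Lambda\|\vec v\|^2\lesssim\cN$.

By \eqref{eq:v} and \eqref{eq:cE}, the modified energy
$Y=\cE+\frac b2\langle v,v_t\rangle$ satisfies
\begin{equation}\label{eq:Y}
Y'+bY=\tfrac12b'\langle v,v_t\rangle+O\bigl(b\|\vec v\|^{2+\beta}\bigr).
\end{equation}
We multiply by $\Lambda$ and integrate. As $\Lambda\cE\leq\Lambda Y+Cb(s_0)\cN$,
we get for large $s_0$
\[ \cN(t)\leq C\|\vec v(s)\|^2
+C\int_s^t\bigl(|b'|+b\|\vec v\|^\beta\bigr)\cN\,d\tau. \]
Since $b'\in L^1$, Gronwall's lemma yields
\[ \Lambda(t)\|\vec v(t)\|^2\leq C\|\vec v(s)\|^2
\exp\Bigl(C\int_s^tb\|\vec v\|^\beta d\tau\Bigr). \]
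For large $s_0$ we have $C\|\vec v\|^\beta\leq1/2$, and therefore
$\|\vec v\|\lesssim\Lambda^{-1/4}$. Then
$\int_s^\infty b\|\vec v\|^\beta d\tau\lesssim
\int_s^\infty b\Lambda^{-\beta/4}d\tau=4/\beta$. This proves \eqref{eq:twopar}
and Theorem~\ref{Thm:main}.

\begin{Rem}\label{Rem:sharp}
For a small non-zero solution we have $Q=0$ and $Y\approx\|\vec u\|^2>0$ for large
$t$. By \eqref{eq:Y} the derivative of $\log(\lambda^2Y)$ is integrable. Hence
$\|\vec u(t)\|\approx1/\lambda(t)$.
\end{Rem}

\section{Proof of Theorem~\ref{Thm:onepass}}

We may assume that $\delta$ is smaller than the numbers $\delta_0$ attached to $Q$
and $Q'$, and that $2\delta\leq\|\vec Q-\vec Q'\|$ if $Q\neq Q'$. Suppose that the
statement fails for a sequence $\ee_k\to0$, with coefficients $b_k$ and solutions
$u_k$ on $[s_k,t_k]$. After a translation in time, $0\in(s_k,t_k]$ is the first
time at which $\|\vec u_k-\vec Q\|=\delta$. We shall show that a limit of the $u_k$
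contradicts Theorem~\ref{Thm:rigid}.

\subsection{The limit solution}

By \eqref{eq:average} and the monotonicity of $b_k$, the energy dissipated on
$[s_k,t_k]$ is at most $C(b_k(s_k)+\int b_k)\leq C\ee_k$. Hence $J(Q)=J(Q')$ and
$e_k:=\sup|\cE_k|\to0$.

We apply Lemma~\ref{Lem:local} on $[s_k,0]$. The quantity $A_k+e_k$ tends to zero
at $s_k$, is at least $c\delta^2$ at time $0$, and grows at most at a fixed
exponential rate. Therefore $s_k\to-\infty$. Since
$\|\vec u_k(0)-\vec Q'\|\geq\delta$, the same argument near $Q'$, backwards from
$t_k$, gives $t_k\to\infty$. The last inequality in \eqref{eq:local} and the
maximum principle show that
$A_k(t)\leq\delta^2e^{2\nu t}+A_k(s_k)+e_k/(4\nu^2)$ on $[s_k,0]$. Thus
\begin{equation}\label{eq:past}
\limsup_{k\to\infty}\|\vec u_k(t)-\vec Q\|\leq Ce^{\nu t},\qquad t\leq0.
\end{equation}

The difference $v_k=u_k-Q$ solves the linear damped equation with source $V_kv_k$,
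where $V_k=(f(u_k)-f(Q))/(u_k-Q)$. By \eqref{eq:radial} and \eqref{eq:exterior}
there is $R_0\geq1$ such that $|V_k|\leq\nu$ for $r\geq R_0$. For
$R\geq R_0+\max\{t,0\}$ and large $k$, the energy inequality outside a light cone
gives
\[ \|\vec v_k(t)\|_R\leq e^{\nu(R-R_0)/2}\|\vec v_k(t-R+R_0)\|_{R_0}. \]
Together with \eqref{eq:past} this shows that
\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}\|\vec u_k(t)-\vec Q\|_R\leq Ce^{\nu(t-R/2)},
\qquad t\in\R,\quad R\geq1.
\end{equation}
Indeed, for $1\leq R\leq R_0+\max\{t,0\}$ this bound follows directly from
\eqref{eq:past} or \eqref{eq:exterior}.

By \eqref{eq:exterior} and the Arzel\`a--Ascoli theorem, a subsequence of $u_k$
converges locally uniformly on $\R\times(\R^n\setminus\{0\})$ to a function $U$.
It solves the undamped equation there. By weak lower semicontinuity it satisfies
\eqref{eq:Ua} and \eqref{eq:Ub}. Moreover, $u_k(0)\rightharpoonup U(0)$ in $H^1$,
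and $\Pi$ has finite rank. Hence
\begin{equation}\label{eq:nontrivial}
\|\Pi(U(0)-Q)\|_{L^2}^2=\lim_{k\to\infty}A_k(0)\geq c\delta^2>0.
\end{equation}

\subsection{Absence of radiation}

It remains to prove \eqref{eq:Uc}. Here we use that $u_k$ ends near $Q'$. We apply
a Morawetz identity \cite{Mo} with a convex weight, in the spirit of the
propagation estimates of \cite{Gr}.

Fix $a\in(0,1]$. Let $\varphi$ be smooth and convex, zero on $(-\infty,a]$, affine
near $+\infty$, and such that $\varphi''>0$ on $(a,12]$. For $t\geq0$ we put
\[ \ell(t)=2+t-\frac1{1+t},\qquad z=\frac r{\ell(t)},\qquad
\Phi_0(t,r)=\ell(t)\varphi(z). \]
Since $\ell''<0$, the Hessian of $\Phi_0$ is
\[ \frac{\varphi''(z)}{\ell}\,(dr-z\ell'\,dt)^2
+\bigl(z\varphi'(z)-\varphi(z)\bigr)|\ell''|\,dt^2. \]
It is non-negative everywhere and positive definite where $a<z\leq12$. This region
contains the rectangle $[0,3]\times[5a,12]$.

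For $T\geq2/a$ let $\Phi(t,r)=T\Phi_0(t/T,r/T)$. This function is supported in
$\{r\geq a(T+t)\}$, and its derivatives of order $j\geq1$ are $O((T+t)^{1-j})$.
Below, the constants depend on $a$, but not on $T$ or $k$. We put $w_k=r^du_k$ and
\[ \cR_k=\int_0^{t_k}(T+t)^{-1-\theta}\int_{a(T+t)}^\infty w_k^2\,dr\,dt. \]

We integrate the identity \eqref{eq:Mor} of Appendix~\ref{sec:app} over $[0,t_k]$.
The quantity $\cM_k$ appearing there satisfies
$|\cM_k(t)|\lesssim\|\vec u_k(t)\|_{a(T+t)}^2$. Therefore $\cM_k(t_k)\to0$, because
$\vec u_k(t_k)\to\vec Q'$ and $t_k\to\infty$. By \eqref{eq:tail} and the decay of
$Q$ we have $|\cM_k(0)|\leq Ce^{-cT}+o(1)$ as $k\to\infty$. The terms containing
$b_k$ contribute $O(\ee_k)$ by \eqref{eq:exterior}. By \eqref{eq:g}, all other terms
except $H_\Phi(w_k)$ contribute $O(\cR_k)$. Finally, $H_\Phi(w_k)$ is non-negative,
and it is at least $cT^{-1}|\nabla_{t,r}w_k|^2$ on $[0,3T]\times[5aT,12T]$. Using
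\eqref{eq:tail} for $r\geq12T$, we arrive at
\begin{equation}\label{eq:grad}
\frac1T\int_0^{3T}\!\!\int_{5aT}^\infty|\nabla_{t,r}w_k|^2\,dr\,dt
\lesssim e^{-cT}+\cR_k+o(1).
\end{equation}

Next we integrate \eqref{eq:Lag} with $\Omega=\Omega_0(t/T,r/T)$. Here
$0\leq\Omega_0\leq1$, $\Omega_0=1$ on $\{t\leq1,\ r\geq6a\}$, and $\Omega_0=0$ if
$t\geq3$ or $r\leq5a$. The error terms are estimated as before, and we get
\begin{equation}\label{eq:mass}
\frac1T\int_0^T\!\!\int_{6aT}^\infty w_k^2\,dr\,dt
\lesssim\frac1T\int_0^{3T}\!\!\int_{5aT}^\infty(\partial_tw_k)^2\,dr\,dt
+e^{-cT}+\cR_k+o(1).
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{Thm:onepass}}

For fixed $t$, the local uniform convergence and \eqref{eq:tail} show that
$w_k(t)\to r^dU(t)$ in $L^2(1,\infty)$. By dominated convergence, $\cR_k$ tends to
the corresponding integral for $U$. Splitting it into the ranges
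$2^jT\leq T+t\leq2^{j+1}T$, we find
\[ \lim_{k\to\infty}\cR_k\lesssim\sum_{j\geq0}(2^jT)^{-\theta}m_{a/2}(2^{j+1}T). \]
Thus \eqref{eq:grad}, \eqref{eq:mass} and lower semicontinuity give
\[ m_{6a}(T)\lesssim e^{-cT}+T^{-\theta}\sup_{T'\geq T}m_{a/2}(T'). \]
Consequently, if $m_a(T)=O(T^{-N})$ for all $a>0$, then the same holds with
$N+\theta$ in place of $N$. By \eqref{eq:Ua} we can start from $N=0$, and
\eqref{eq:Uc} follows. Theorem~\ref{Thm:rigid} gives $U\equiv Q$, in contradiction
with \eqref{eq:nontrivial}.

\section{Proof of Theorem~\ref{Thm:rigid}}\label{sec:rigid}

We pass from polynomial to exponential decay, then to decay faster than any
exponential, and finally to vanishing. This order of steps is familiar from the
absence of embedded eigenvalues \cite{FH}. The use of information at two different
times is related to \cite{KPV}. From \eqref{eq:Ub} and the decay of $Q$ we have
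\begin{equation}\label{eq:far}
\|\vec U(t)\|_R\leq Ce^{-cR}\qquad\text{for $R\geq\max\{1,4t\}$.}
\end{equation}

\subsection{A weighted estimate}

For $a\in(0,1]$, $\eta>0$ and $T>0$ we put $\tau=t+T$, $M=\eta T$ and
\[ \psi(t,r)=\frac{Mr}\tau+\frac{aMT^2}{\tau^2}+4\log\frac\tau T. \]

\begin{Lem}\label{Lem:Carleman}
Given $a$, if $\eta$ is small enough and $T\geq T_0(\eta)$, then
\begin{equation}\label{eq:Carleman}
\|\tau^{-1}e^\psi y\|_{L^2(\R^2)}\leq\|e^\psi(\Box+1)y\|_{L^2(\R^2)}
\end{equation}
for all $y\in\mathcal C_c^\infty(\{t>0,\ 0<r<7\tau\})$.
\end{Lem}

\begin{proof}
Let $z=e^\psi y$. Then $e^\psi(\Box+1)y=Sz-Kz$, where
\[ S=\Box+1+q,\quad q=\psi_t^2-\psi_r^2,\qquad
K=2X+\Box\psi,\quad X=\psi_t\partial_t-\psi_r\partial_r. \]
With $H_\psi(z)=\psi_{tt}z_t^2-2\psi_{tr}z_tz_r+\psi_{rr}z_r^2$, integration by
parts gives
\[ \|Sz-Kz\|_{L^2}^2=\|Sz\|_{L^2}^2+\|Kz\|_{L^2}^2
+\iint4H_\psi(z)+\bigl(4H_\psi(\psi)-\Box^2\psi\bigr)z^2. \]
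The function $\tau\psi-Mr$ depends only on $t$. Therefore
\[ \psi_{rr}=0,\qquad\psi_{tr}=-\frac{\psi_r}\tau,\qquad
\psi_{tt}=\rho-\frac{2\psi_t}\tau,\qquad\text{where }
\rho=\frac{2aMT^2}{\tau^4}+\frac4{\tau^2}. \]
It follows that $H_\psi(z)=\rho z_t^2-2\tau^{-1}z_tXz$. In particular,
$H_\psi(\psi)\geq-2\tau^{-1}|\psi_tq|$. Moreover,
\[ 8\tau^{-1}|z_tXz|=4\tau^{-1}|z_t|\,|Kz-(\Box\psi)z|
\leq(Kz)^2+(\Box\psi)^2z^2+2\rho z_t^2. \]
We may assume $M\geq1$. On the support of $y$, the derivatives of $\psi$ of order
$j=1,\dots,4$ are then bounded by $CM\tau^{-j}$ with an absolute constant. Since
$M^3\tau^{-4}\leq\eta^2\rho/a$, we obtain
\begin{equation}\label{eq:C1}
\|e^\psi(\Box+1)y\|_{L^2}^2\geq\|Sz\|_{L^2}^2+2\iint\rho z_t^2
-\frac{C\eta^2}a\iint\rho z^2.
\end{equation}
The mass term allows us to recover $z$ from $z_t$. Indeed,
\[ \iint\rho z\,Sz=\iint\rho(z_r^2-z_t^2)
+\bigl(\rho(1+q)+\tfrac12\rho''\bigr)z^2. \]
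Here $\rho''\geq0$, $|q|\leq C\eta^2\leq1/4$, and $\rho\leq1$ for large $T$. Using
$\rho z\,Sz\leq\rho z^2/4+(Sz)^2$, we get
\[ \frac12\iint\rho z^2\leq\iint\rho z_t^2+\|Sz\|_{L^2}^2. \]
For small $\eta$ the right-hand side of \eqref{eq:C1} is therefore at least
$\frac14\iint\rho z^2\geq\iint\tau^{-2}z^2$.
\end{proof}

\subsection{Exponential decay in cones}

\begin{Lem}\label{Lem:cone}
For every $a>0$ there are $C,c>0$ such that $|U(t,x)|\leq Ce^{-cr}$ for
$r\geq\max\{1,at\}$.
\end{Lem}

\begin{proof}
For $t\leq0$ this follows from \eqref{eq:far} and \eqref{eq:radial}. Let $t\geq0$,
$a\leq1$ and $w=r^dU$. By \eqref{eq:Uc} and \eqref{eq:point}, $w$ decays faster
than any power of $r$ in $\{r\geq\max\{1,at\}\}$. Hence \eqref{eq:w} and
\eqref{eq:g} give
\begin{equation}\label{eq:short}
|(\Box+1)w|\leq C\tau^{-2}|w|\qquad\text{for $r\geq a\tau$.}
\end{equation}
Summing \eqref{eq:Uc} over dyadic ranges of $\tau$, we also have
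\begin{equation}\label{eq:poly}
\iint_{t\geq0,\ r\geq a\tau}\tau^8\bigl(w^2+|\nabla_{t,r}w|^2\bigr)\leq C.
\end{equation}
Both constants are independent of large $T$.

Let $\chi=\chi_1(t)\chi_2(r/\tau)$ be a smooth cut-off, supported in
$\{t\geq1/2,\ a\leq r/\tau\leq6\}$ and equal to $1$ on
$\{t\geq1,\ 2a\leq r/\tau\leq5\}$. On its support $e^\psi\leq e^{7M}(\tau/T)^4$.
Thanks to \eqref{eq:short} and \eqref{eq:poly}, truncation in time and
mollification extend \eqref{eq:Carleman} to $y=\chi w$. For large $T$ the term
$\chi(\Box+1)w$ is absorbed by the left-hand side. The commutator $[\Box,\chi]w$ is
supported in three regions:
\begin{itemize}
\item in $\{t\leq1,\ r\geq aT\}$ we have $\|\vec U(t)\|_{aT}\leq Ce^{-caT}$ by
\eqref{eq:far};
\item in $\{r\geq5\tau\}$ we have $\|\vec U(t)\|_{5\tau}\leq Ce^{-c\tau}$ by
\eqref{eq:far};
\item in $\{a\tau\leq r\leq2a\tau\}$ we have $e^\psi\leq e^{3aM}(\tau/T)^4$.
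\end{itemize}
We fix $\eta$ so small that the first two regions give bounded contributions. By
\eqref{eq:poly} we conclude that $\|\tau^{-1}e^\psi\chi w\|_{L^2}\leq Ce^{3aM}$.

If $1\leq t\leq T$ and $8aT\leq r\leq5\tau$, then $\chi=1$ and $\psi\geq4aM$. For
$t\leq1$ and for $r\geq5\tau$ we use \eqref{eq:far} again. Since $M=\eta T$, we get
\[ \int_0^T\!\!\int_{8aT}^\infty w^2\,dr\,dt\leq Ce^{-cT}. \]
For large $r\geq16at$ we choose $T=r/(8a)$ and apply \eqref{eq:point}. As $a$ is
arbitrary, the lemma follows.
\end{proof}

\subsection{Decay faster than any exponential}

We now argue by division in the complex domain, as in the Fourier-analytic proofs
of Rellich's theorem (see \cite{Ho}).Let $W=\chi(r)(U-Q)$, where now $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$. On
$\R^{1+n}$ we have
\[ W_{tt}-\triangle W+W=Z:=VW+Z_0. \]
Here $Z_0$ is supported in $\{1\leq r\leq2\}$, and $|V|\lesssim(|U|+|Q|)^\beta$ is
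bounded for $r\geq1$. By \eqref{eq:Ua} and \eqref{eq:Ub},
\begin{equation}\label{eq:WZ}
\|W(t)\|_{L^2}+\|Z(t)\|_{L^2}\lesssim\min\{1,e^{\nu t}\}.
\end{equation}
For $\gamma\in(0,\nu)$ we put
\[ \sigma_*=\sup\bigl\{\sigma\geq0:\ e^{\sigma r-\gamma t}W\in
L^2(\R^{1+n})\bigr\}. \]
If $\gamma$ is small, then $\sigma_*\geq2\gamma$. To see this, we use \eqref{eq:Ub}
for $t\leq0$, Lemma~\ref{Lem:cone} for $0\leq t\leq4r$, and \eqref{eq:WZ} for
$t\geq4r$, where $2\gamma r-\gamma t\leq-\gamma t/2$. We fix such a $\gamma$.

\begin{Lem}\label{Lem:super}
We have $\sigma_*=\infty$.
\end{Lem}

\begin{proof}
Suppose that $\sigma_*<\infty$, and let $a=\gamma/(2\sigma_*+2)$. For $r\leq at$ we
have $e^{(\sigma_*+1)r-\gamma t}\leq e^{-\gamma t/2}$. For $r\geq\max\{1,at\}$,
Lemma~\ref{Lem:cone} gives $|V|\leq Ce^{-cr}$. Therefore
\[ e^{\sigma_1r-\gamma t}Z\in L^2\qquad\text{for some $\sigma_1>\sigma_*$.} \]
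We consider the Laplace transform
\[ \widehat Z(z,\zeta)=\iint e^{-zt+\zeta\cdot x}Z(t,x)\,dx\,dt. \]
By \eqref{eq:WZ}, $e^{-\gamma't}Z\in L^2$ for all $\gamma'\in(0,\nu)$. H\"older's
inequality then shows that the integral converges absolutely, and is holomorphic,
in a neighborhood of $\{\re z=\gamma,\ |\re\zeta|<\sigma_1\}$. The same holds for
$\widehat W$ with $\sigma_*$ in place of $\sigma_1$, and
\begin{equation}\label{eq:symbol}
(1+z^2-\zeta\cdot\zeta)\widehat W=\widehat Z
\qquad\text{for $\re z=\gamma$, $|\re\zeta|<\sigma_*$.}
\end{equation}

Let $z=\gamma+i\omega$ and $k(z)=\sqrt{1+z^2}$, with $k_1=\re k>0$. Separating real
and imaginary parts gives
\[ \omega^2\Bigl(1-\frac{\gamma^2}{k_1^2}\Bigr)=1+\gamma^2-k_1^2. \]
Thus $k_1$ decreases from $\sqrt{1+\gamma^2}$ to $\gamma$ as $|\omega|$ increases
from $0$ to $\infty$. The set $\{\omega:\ k_1<\sigma_1\}$ is therefore the real line
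or the union of two half-lines. On this set $\omega\mapsto\widehat Z(z,k(z)e_1)$ is
real analytic. By \eqref{eq:symbol} it vanishes for large $|\omega|$, because
$\gamma<\sigma_*$. Hence it vanishes on the whole set.

The spherical mean of $e^{\zeta\cdot x}$ depends on $\zeta$ only through
$\zeta\cdot\zeta$. Moreover, $\zeta\cdot\zeta=k^2$ implies $|\re k|\leq|\re\zeta|$.
Since $Z$ is radial, we conclude that
\[ \widehat Z(z,\zeta)=0\qquad\text{if $\re z=\gamma$, $|\re\zeta|<\sigma_1$ and
$\zeta\cdot\zeta=1+z^2$.} \]

Now take $\zeta=(\zeta_1,i\xi')$ with $\xi'\in\R^{n-1}$. Up to sign, the symbol in
\eqref{eq:symbol} is the monic polynomial $\zeta_1^2-(1+z^2+|\xi'|^2)$. Its roots
are simple, since $\re z>0$. Hence $\widehat W$ extends holomorphically in
$\zeta_1$ to the strip $|\re\zeta_1|<\sigma_1$. By Plancherel's theorem, the $L^2$
norm of $\widehat Z$ on $\{\re z=\gamma,\ \re\zeta=\sigma e_1\}$ is bounded for
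$|\sigma|<\sigma_1$. By Lemma~\ref{Lem:division} and Minkowski's inequality, the
same is true for the extension of $\widehat W$, locally uniformly in
$|\sigma|<\sigma_1$. The Paley--Wiener theorem for a strip gives
$e^{\sigma x_1-\gamma t}W\in L^2$ for all $|\sigma|<\sigma_1$. As $W$ is radial, we
get $e^{\sigma r-\gamma t}W\in L^2$ for all $\sigma<\sigma_1$. This contradicts
$\sigma_1>\sigma_*$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{Thm:rigid}}

Let $R>0$ and $y=\chi(r/R)\,r^d(U-Q)$. By \eqref{eq:Ua} and \eqref{eq:radial}, $U$
is bounded for $r\geq R$. Hence \eqref{eq:w} gives $|\Box y|\leq C_R|y|+|y_0|$,
where $y_0$ is supported in $\{R\leq r\leq2R\}$ and $e^{-\gamma t}y_0\in L^2$. By
Lemma~\ref{Lem:super}, $e^{\sigma r-\gamma t}y\in L^2(\R^2)$ for every
$\sigma>\gamma$.

The operator $e^{\sigma r-\gamma t}\,\Box\,e^{-\sigma r+\gamma t}$ has the symbol
\[ \bigl(i(\omega-\xi)+\gamma+\sigma\bigr)\bigl(i(\omega+\xi)+\gamma-\sigma\bigr), \]
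whose modulus is at least $\sigma^2-\gamma^2$. By Plancherel's theorem,
\[ (\sigma^2-\gamma^2-C_R)\,\|e^{\sigma r-\gamma t}y\|_{L^2}
\leq e^{2\sigma R}\|e^{-\gamma t}y_0\|_{L^2}. \]
Letting $\sigma\to\infty$ we find $y=0$ for $r>2R$. Since $R$ is arbitrary,
$U\equiv Q$.

\section{Generalizations and improvements}

\subsection{The non-degeneracy assumption}

The stationary solutions which occur in Section~\ref{sec:proofmain} all satisfy
$J(Q)=\lim_{t\to\infty}E(t)$. Hypothesis~\ref{Hyp:nd} is therefore needed only at
this energy level. Its main use is to produce the exponential bound
\eqref{eq:past}. A solution could leave a degenerate stationary solution more
slowly, and Theorem~\ref{Thm:rigid} would then not apply. We do not know whether
Hypothesis~\ref{Hyp:b} implies convergence in that case.

\subsection{The undamped equation}

For $b\equiv0$, Theorem~\ref{Thm:onepass} extends the no-return property of the
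ground state to all non-degenerate excited states. Letting $s\to-\infty$ and
$t\to\infty$, we see that a radial solution which converges in $\cH$ to
non-degenerate stationary solutions in both time directions is itself stationary.
Thus, for $n\geq3$ and $1<p<(n+2)/(n-2)$, the equation
$u_{tt}-\triangle u+u=|u|^{p-1}u$ has no homoclinic or heteroclinic orbits in
$\cH$.

\appendix

\section{Multiplier identities and a division inequality}\label{sec:app}

We collect here two standard tools used in the proofs of
Theorems~\ref{Thm:onepass} and~\ref{Thm:rigid}.

\begin{Lem}
Let $u$ be a solution and $w=r^du$. Let $\Omega(t,r)$ and $\Phi(t,r)$ be smooth and
supported in $\{r\geq1\}$. Assume that $\Omega$ and all derivatives of $\Omega$ and
$\Phi$ are bounded. Then
\begin{multline}\label{eq:Lag}
\frac d{dt}\int\bigl(\Omega ww_t-\tfrac12\Omega_tw^2\bigr)dr\\
=\int\bigl[\Omega\,(w_t^2-w_r^2-w^2+gw-bww_t)-\tfrac12(\Box\Omega)w^2\bigr]dr.
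\end{multline}
If $\Omega=\Box\Phi$ and
\[ \cM=\int\Bigl[\Phi_t\Bigl(\frac{w_t^2+w_r^2+w^2}2-G\Bigr)-\Phi_rw_tw_r
+\tfrac12\Omega ww_t-\tfrac14\Omega_tw^2\Bigr]dr, \]
then, with $H_\Phi(w)=\Phi_{tt}w_t^2-2\Phi_{tr}w_tw_r+\Phi_{rr}w_r^2$,
\begin{multline}\label{eq:Mor}
\cM'=\int\bigl[H_\Phi(w)-\tfrac14(\Box\Omega)w^2
+\Omega\,(\tfrac12gw-G)+\Phi_r\,\partial_rG\bigr]dr\\
-b\int w_t\bigl(\Phi_tw_t-\Phi_rw_r+\tfrac12\Omega w\bigr)dr.
\end{multline}
\end{Lem}

\begin{proof}
Put $l=w_t^2-w_r^2-w^2$. Multiplying \eqref{eq:w} by $w$, $w_t$ and $-w_r$ gives
\begin{align*}
\tfrac12\Box(w^2)&=l+gw-bww_t,\\
(w_t^2-\tfrac12l-G)_t-(w_tw_r)_r&=-bw_t^2,\\
-(w_tw_r)_t+(w_r^2+\tfrac12l+G)_r&=bw_tw_r+\partial_rG.
\end{align*}
Away from $r=0$ these relations are justified by mollification, since $w$ has
finite energy and $\Box w\in L^2$ locally in time. The first one, multiplied by
$\Omega$, gives \eqref{eq:Lag}. To get \eqref{eq:Mor}, we multiply the other two by
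$\Phi_t$ and $\Phi_r$, integrate in $r$, and add one half of \eqref{eq:Lag}. The
terms containing $l$ cancel.
\end{proof}

\begin{Lem}[Malgrange's inequality]\label{Lem:division}
Let $h$ be holomorphic near the disc $|\zeta-\zeta_0|\leq\ee$, and let $P$ be a
monic polynomial of degree two. Then
\[ \ee^2|h(\zeta_0)|\leq\frac1{2\pi}\int_0^{2\pi}
|(Ph)(\zeta_0+\ee e^{i\vartheta})|\,d\vartheta. \]
\end{Lem}

\begin{proof}
Let $\zeta_0=0$. On the circle $|\zeta|=\ee$, each factor $\zeta-c$ of $P$ has the
same modulus as $\ee-\bar c\zeta/\ee$. We replace both factors in this way and apply
the mean value property.
\end{proof}

\end{document}
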